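\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Never}{\mathrm{Never}}
\newcommand{\Coll}{\mathrm{Coll}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{The collapse of a single qutrit as an undecidable proposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An observer who measures a system repeatedly builds an Everett tree of records. In some branches the system may collapse, that is, become exactly disentangled and be left in a pure state fixed by the record. For every consistent, recursively axiomatized theory containing Peano arithmetic we construct a three-level measuring device, with rational amplitudes, whose collapse the theory cannot predict. The theory is consistent with each of three alternatives: almost sure collapse onto $\ket0$, almost sure collapse onto $\ket1$, and no collapse in any branch. A second device provably collapses with probability one. Its result is always $\ket0$, but the theory neither proves nor refutes this. We also find the least dimension in which the corresponding decision problems are unsolvable. It is three for collapse, four for collapse under projective measurements, and two for the existence of a forbidden record. The last problem was previously known to be undecidable in dimension fifteen.
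\end{abstract}

\noindent\textbf{Keywords:} quantum measurement, G\"odel incompleteness, Everett branches, matrix semigroups

\section{Introduction}

An observer inside the Universe learns about a system by interacting with it and keeping a record. In Everett's description \cite{everett} all records coexist in one pure state, and collapse is a property of the state relative to a record. The observer reasons about these records in a formal language. One may therefore ask whether the limits of formal languages affect what can be known about collapse.

Tamburini and Licata \cite{TL} argued that they do. Their central lemma treats the measurement process as an $\omega$-consistent class of formulas and concludes that it contains undecidable propositions. They place the resolution of these propositions in the many-worlds metastructure. Their argument does not produce a definite experiment, or a definite sentence about its collapse, that is left undecided. The logical result behind it, in the form given by Rosser, is the following \cite{godel,rosser}.

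\medskip
\noindent\textbf{Incompleteness theorem:} \emph{a consistent, recursively axiomatized theory containing Peano arithmetic $(\PA)$ leaves some sentence neither provable nor refutable.}
\medskip

We show that this sentence can be chosen to say whether a given qutrit collapses, or onto which state (Theorem~\ref{th:godel}). Consistency suffices in place of $\omega$-consistency, and the theory may contain any effective description of the multiverse. We then determine how small the measured system can be (Theorems~\ref{th:qutrit}--\ref{th:forbidden}).

\begin{center}
\begin{tabular}{lcc}
\toprule
Question about a given device & Decidable & Undecidable\\
\midrule
Does the system collapse? & $d\le2$ & $d=3$, 7 outcomes\\
Is the result of the collapse certain? & $d\le2$ & $d=3$, 8 outcomes\\
Does it collapse, for projective measurements? & $d\le3$ & $d=4$, 6 outcomes\\
Is some record forbidden? & $d=1$ & $d=2$\\
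\bottomrule
\end{tabular}
\end{center}

\section{Computing with a measured system}

\subsection{Undecidability in the theory of measurement}

Several different statements connect measurement with undecidability. Breuer \cite{breuer} showed that an internal observer cannot distinguish all states of a system that contains it. Paterek et al.\ \cite{paterek} related random outcomes to logical independence from a finite set of axioms encoded in a state. Landsman \cite{landsman} applied Chaitin's theorem to the infinite outcome sequence of a quantum coin. In \cite{gambini} the word refers to the impossibility of distinguishing collapse from unitary evolution by experiment. None of these works gives an arithmetical sentence about the collapse of a finitely specified device.

The closest rigorous result is due to Eisert, M\"uller and Gogolin \cite{EMG}. They proved that no algorithm decides whether a repeated measurement with rational Kraus operators has a forbidden outcome sequence, for dimension $15$ and $9$ outcomes. Their proof starts from matrix mortality, the question whether some product of given matrices vanishes. Mortality is undecidable for $3\times3$ matrices \cite{paterson,CHHN} and, by a recent theorem, for $2\times2$ matrices \cite{QSDL}. Arbitrary matrices do not form a measurement, and the normalization in \cite{EMG} multiplies the dimension by five. Other undecidability results concern quantum automata \cite{BJKP,liying} and the synchronization of unnormalized matrices \cite{ivan}. The passage from an unsolvable physical problem to an independent sentence is familiar from \cite{CPW}.

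Collapse in finite time is called rank collapse in the study of monitored circuits \cite{BSC}. It differs from asymptotic purification, which Maassen and K\"ummerer characterized by the absence of dark subspaces \cite{MK}. That condition can be checked on records of bounded length \cite{BAGG}, so it is decidable by Tarski's procedure, in the manner of \cite{WCP}. To our knowledge the decidability of rank collapse has not been determined before.

We take the triangular encoding of words and the use of a rank-one matrix from \cite{paterson,CHHN}, and the encoding by free rotations from \cite{BJKP}. The main new step is to complete such matrices to a rational measurement \emph{in the same dimension}, without creating unwanted collapses.

\subsection{The Universe and its branches}

A \emph{device} of dimension $d$ with $r$ outcomes is a list of $d\times d$ matrices $K_1,\dots,K_r$ with algebraic entries and $\sum_jK_j^\dagger K_j=I$. It is \emph{rational} if the entries lie in $\Q$. A \emph{record} is a word $w=w_1\cdots w_n$ of outcomes, and $K_w=K_{w_n}\cdots K_{w_1}$.

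Our model Universe consists of the system, a reference system and the observer's memory. The first two start in a maximally entangled state $\ket\Omega$. Each step applies the isometry $\psi\mapsto\sum_jK_j\psi\otimes\ket j$, which writes on a fresh memory cell. After $n$ steps the Universe is in the pure state
\begin{equation}\label{eq:universe}
\ket{\Psi_n}=\sum_{|w|=n}(K_w\otimes I)\ket\Omega\otimes\ket w .
\end{equation}
The branch $w$ has Born weight $p(w)=\tr(K_w^\dagger K_w)/d$ and Schmidt rank $\rank K_w$. If this rank is one, the system is disentangled and its state is the ray $\operatorname{im}K_w$, whatever state it had at the start.

Let $M_n$ project the memory onto the records of length $n$ with $\rank K_w\le1$. Like Rovelli's operator \cite{rovelli}, it answers the question whether the event has already happened. The numbers $P_n=\bra{\Psi_n}M_n\ket{\Psi_n}$ are nondecreasing, and $P=\lim P_n$ is the \emph{probability of collapse}.

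\section{Building the toy universes}

We fix the language first.

\medskip
\noindent\emph{def 1.} A record is \emph{forbidden} if $K_w=0$ and \emph{collapsed} if $\rank K_w\le1$. A \emph{collapse record} has rank one and no collapsed proper prefix. Its \emph{result} is the ray $\operatorname{im}K_w$.

\smallskip
\noindent\emph{def 2.} For a rational device $D$, the sentence $\Never(D)$ says that no record is collapsed. For $X\in\{0,1\}$, the sentence $\Coll_X(D)$ says that $P=1$ and every collapse record has result $\ket X$. These are sentences of arithmetic, since every $K_w$ and $P_n$ is rational and computable.

\smallskip
\noindent\emph{def 3.} A \emph{Post system} consists of pairs of words over $\{1,2\}$: the tiles $(u_i,v_i)$ for $1\le i\le m$, a start $(s,s')$, and endings $(t_X,t'_X)$ for $X\in\mathcal E$, where $\mathcal E=\{0\}$ or $\{0,1\}$. For a possibly empty word $x=i_1\cdots i_n$ put $u_x=u_{i_1}\cdots u_{i_n}$, and likewise $v_x$. The word $x$ \emph{solves} the ending $X$ if $s\,u_x\,t_X=s'v_x\,t'_X$.

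\smallskip
\noindent\emph{def 4.} $\Z_{(7)}$ is the ring of rationals with denominator prime to $7$. The sign $\equiv$ means entrywise congruence modulo $7$.
\medskip

We use three known results.

\medskip
\noindent\textbf{Theorem A} (Post \cite{post}). \emph{There are a finite string rewriting system, words $\beta_0,\beta_1$, and words $\alpha_e$ computable from $e$, such that $\alpha_e$ rewrites to $\beta_X$ if and only if program $e$ halts with output $X$.} This is the usual simulation of a universal machine, with rules that erase the tape after halting. Its correctness is provable in $\PA$.

\smallskip
\noindent\textbf{Theorem B} (Halava and Salo \cite{HS}). \emph{For four pairs of nonempty binary words, it is undecidable whether $u_x=v_x$ for some nonempty $x$.}

\smallskip
\noindent\textbf{Theorem C} (Quartz, Shevchenko, De Sterck and Liu \cite{QSDL}). \emph{Mortality is undecidable for families of $5799$ integer $2\times2$ matrices.}
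\medskip

By trying each of the four possibilities for the last tile, or for the first, we see from Theorem B that solvability is undecidable for Post systems with four tiles and one ending. We may require either the start or the ending to be the empty pair.

Theorem B affects only our counts of outcomes, since the classical correspondence problem gives the same dimensions. Theorem C is used only for the qubit in Theorem~\ref{th:forbidden}. Theorem~\ref{th:godel} uses neither.

The first lemma turns possible collapse into almost sure collapse.

\begin{lemma}\label{lem:sure}
Suppose that the operators of finitely many collapsed records have no common nonzero kernel vector. Then $1-P_{nL}\le(1-\delta)^n$ for some $L$, some $\delta>0$ and all $n$. In particular $P=1$.
\end{lemma}

\begin{proof}
Let $L$ be the greatest length of these records. Let $E\le I$ be the sum of $K_w^\dagger K_w$ over all collapsed $w$ of length $L$. If $z$ is one of the given records, summing over its continuations gives $E\ge K_z^\dagger K_z$. So $E$ is positive definite, and $E\ge\delta I$ with $\delta=\det E$.

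If $yw$ is not collapsed, then neither $y$ nor $w$ is. Hence the uncollapsed continuations of $y$ by $L$ steps have total weight at most
\[
\tr\bigl(K_y^\dagger(I-E)K_y\bigr)/d\le(1-\delta)\,p(y).
\]
The bound follows by induction.
\end{proof}

The second lemma completes a list of matrices to a device by adding two outcomes with prescribed residues.

\begin{lemma}\label{lem:complete}
Let $A_1,\dots,A_q$ be $3\times3$ matrices over $\Z_{(7)}$. Let $\bar B_\pm$ be integer $3\times3$ matrices with $\bar B_+^{\mathsf T}\bar B_++\bar B_-^{\mathsf T}\bar B_-\equiv I$. One can compute a rational $\epsilon\ne0$ and matrices $B_\pm\equiv\bar B_\pm$ over $\Z_{(7)}$ such that $\epsilon A_1,\dots,\epsilon A_q,B_+,B_-$ is a device.
\end{lemma}

\begin{proof}
Take $\epsilon=7/n$ with $n$ large and prime to $7$. Then $R=I-\epsilon^2\sum_jA_j^{\mathsf T}A_j$ is positive definite and $R\equiv I$. Stack $\bar B_+$ and $\bar B_-$ into a $6\times3$ matrix $\bar B$. We need a rational $B\equiv\bar B$ with $B^{\mathsf T}B=R$.

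There is a rational $6\times3$ matrix $Y$ with $Y^{\mathsf T}Y=R$. Indeed, a positive definite rational form in at least four variables represents every positive rational, by the Hasse--Minkowski theorem \cite{serre}. So we may diagonalize $R$ over $\Q$ and choose three orthogonal vectors of the required lengths in $\Q^6$. They are chosen successively in subspaces of dimensions $6$, $5$ and $4$.

There is also a $7$-adic solution with the right residue, namely
\[
Z=\bar B\,(\bar B^{\mathsf T}\bar B)^{-1/2}R^{1/2}.
\]
The roots are defined by the binomial series, which converges over $\Z_7$ for matrices congruent to $I$. They are symmetric and congruent to $I$, so $Z^{\mathsf T}Z=R$ and $Z\equiv\bar B$.

By Witt's extension theorem, $Z=OY$ for an orthogonal matrix $O$ over $\Q_7$. By the Cartan--Dieudonn\'e theorem, $O$ is a product of reflections \cite{lam}. Replace each reflecting vector by a $7$-adically close rational vector. This gives a rational orthogonal matrix $O'$ with $O'Y\equiv Z$, and $B=O'Y$ has the required properties. Since a solution exists, exhaustive search finds one.
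\end{proof}

The third lemma shows that suitable residues keep the added outcomes from producing new zero products. We write $\ket0,\ket1,\ket2$ for the standard basis.

\begin{lemma}\label{lem:zero}
Consider $3\times3$ matrices over $\Z_{(7)}$ of three kinds:
\begin{enumerate}
\item[(i)] matrices congruent to $I$;
\item[(ii)] matrices such that every nonempty product $B$ of them has $\bra2B\ket1\not\equiv0$;
\item[(iii)] matrices $k_X\bra2$, where the columns $k_X$ satisfy $k_X\equiv\ket1$.
\end{enumerate}
A product of such matrices vanishes if and only if it contains a consecutive factor $k_Y\bra2\cdot G\cdot k_X\bra2$, where $G$ is a possibly empty product of matrices of kind (i) and $\bra2Gk_X=0$.
\end{lemma}

\begin{proof}
Let $Z$ be a product of matrices of kinds (i) and (ii). If only kind (i) occurs, $Z$ is invertible. Otherwise $\bra2Zk_X\not\equiv0$. In both cases $Z$, $Zk_X$ and $\bra2Z$ are nonzero. A product with $l\ge1$ factors of kind (iii) equals
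\[
Z_0k_{X_1}\Bigl(\,\prod_{j=1}^{l-1}\bra2Z_jk_{X_{j+1}}\Bigr)\bra2Z_l .
\]
It vanishes exactly when one of the scalars does. The corresponding $Z_j$ then contains no factor of kind (ii).
\end{proof}

We now encode words. For a word $u=a_1\cdots a_n$ over $\{1,2\}$ let $\sigma(u)=\sum_ja_j8^{j-1}$. This map is injective, and $\sigma(uu')=\sigma(u)+8^{|u|}\sigma(u')$. Put
\[
\Gamma(u,v)=\begin{pmatrix}8^{|v|}&7\sigma(v)&0\\0&1&0\\8^{|u|}-8^{|v|}&7(\sigma(u)-\sigma(v))&8^{|u|}\end{pmatrix},
\qquad \Pi=\operatorname{span}(\ket0,\ket1).
\]
Direct calculation gives $\Gamma(u,v)\Gamma(u',v')=\Gamma(uu',vv')$ and $\Gamma(u,v)\equiv I$. Moreover
\begin{equation}\label{eq:gamma}
\bra2\Gamma(u,v)\ket1=0\iff u=v,\qquad\qquad \Gamma(u,u)\,\Pi=\Pi .
\end{equation}

\begin{proposition}\label{prop:device}
From a Post system one can compute a rational qutrit device with $m+|\mathcal E|+2$ outcomes and the following properties. The results of its collapse records are exactly the states $\ket X$ for which the ending $X$ is solvable. If no ending is solvable, no record is collapsed. Otherwise $P=1$.
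\end{proposition}

\begin{proof}
Write $\Gamma_i$, $\Gamma_s$ and $\Gamma_{t_X}$ for the matrices of the tiles, the start and the endings. Define
\[
G_i=\Gamma_s\Gamma_i^{-1}\Gamma_s^{-1},\qquad N_X=C_X\Gamma_{t_X}^{-1}\Gamma_s^{-1},\qquad C_X=\ket X\bra0+\ket{1-X}\bra2 .
\]
The matrix $C_X$ has kernel $\ket1$ and image $\Pi$, and it maps $\Pi$ onto the ray $\ket X$. For $x=i_1\cdots i_n$ put $G_x=G_{i_n}\cdots G_{i_1}$. Then
\begin{equation}\label{eq:W}
N_XG_x=C_XW^{-1},\qquad W=\Gamma(su_xt_X,\;s'v_xt'_X).
\end{equation}
Apply Lemma~\ref{lem:complete} to the $G_i$ and $N_X$, with
\[
\bar B_\pm=\begin{pmatrix}0&4&0\\0&-4&0\\2&0&\pm2\end{pmatrix},\qquad
\bar B_+^{\mathsf T}\bar B_++\bar B_-^{\mathsf T}\bar B_-=\diag(8,64,8)\equiv I .
\]
This defines the device. Nonzero scalar factors do not affect ranks, kernels or images, so we omit $\epsilon$ from now on.

\emph{Which records are collapsed.} A $3\times3$ matrix has rank at most one exactly when its adjugate vanishes, and $\adj K_w=\adj K_{w_1}\cdots\adj K_{w_n}$. Up to nonzero scalars,
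\[
\adj G_i=\Gamma_s\Gamma_i\Gamma_s^{-1}\equiv I,\qquad \adj N_X=k_X\bra2,\quad\text{where } k_X=\Gamma_s\Gamma_{t_X}\ket1\equiv\ket1 .
\]
Also $\adj B_\pm\equiv(\ket2\mp\ket0)(\bra0+\bra1)$. So every nonempty product $B$ of these two adjugates has $\bra2B\ket1\equiv\pm1$, and Lemma~\ref{lem:zero} applies. The scalar $\bra2\adj(G_x)k_X$ is a nonzero multiple of $\bra2W\ket1$. By \eqref{eq:gamma}, a record is collapsed exactly when it contains consecutively an outcome $N_Y$, a word $x$ of tile outcomes, and an outcome $N_X$, with $x$ solving the ending $X$.

\emph{The result.} In a collapsed record with no collapsed proper prefix, this pattern comes at the end. Thus $K_w=N_XG_xN_YK_y$. The matrix $N_YK_y$ has rank at least two and image inside $\Pi$, so its image is $\Pi$. By \eqref{eq:gamma} and \eqref{eq:W},
\[
\operatorname{im}K_w=C_XW^{-1}\Pi=C_X\Pi=\mathbb C\ket X .
\]
Conversely, if $x$ solves the ending $X$, then $K=N_XG_xN_0$ is the operator of a collapse record with result $\ket X$.

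\emph{The probability.} For this $K$ we have $K\equiv C_XC_0=\ket X\bra0$. Hence
\[
KB_+\equiv4\ket X\bra1,\qquad KB_+N_0\equiv4\ket X\bra2 .
\]
These three rational matrices belong to collapsed records. If they had a common nonzero kernel vector, they would have one with coprime integer entries. The congruences would make all its entries divisible by $7$, which is impossible. Lemma~\ref{lem:sure} gives $P=1$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:godel}
Let $T$ be a consistent, recursively axiomatized theory containing $\PA$, possibly in a larger language. From a program listing its axioms one can compute rational qutrit devices $D$ and $D'$, whose number of outcomes does not depend on $T$, with these properties.
\begin{enumerate}
\item[(a)] $\PA$ proves that exactly one of $\Coll_0(D)$, $\Coll_1(D)$ and $\Never(D)$ holds. Each of the three is consistent with $T$. The true one is $\Never(D)$.
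\item[(b)] $\PA$ proves that $D'$ collapses with probability one and that every result is $\ket0$ or $\ket1$. The sentence $\Coll_0(D')$ is true, but $T$ neither proves nor refutes it.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the flexible programs of Mostowski and Kripke \cite{mostowski,kripke}. Let $H_X(e)$ say that program $e$ halts with output $X$. By the recursion theorem we can compute a program $e$ that searches the theorems of $T$ for
\[
\neg H_0(e),\qquad \neg H_1(e),\qquad H_0(e)\vee H_1(e),
\]
and outputs $0$, $1$ or $2$, respectively, according to which it finds first. If $e$ halted, $\PA$ would verify its output and so refute the theorem that was found. This would make $T$ inconsistent. Hence $e$ never halts, and $T$ proves none of the three sentences. Therefore each of $H_0(e)$, $H_1(e)$ and $\neg H_0(e)\wedge\neg H_1(e)$ is consistent with $T$.

Next we convert the rewriting system of Theorem A into a Post system in the standard way. Add a new letter $\#$. Take a tile $(a,a)$ for every letter, including $\#$, and a tile $(\ell,\ell')$ for every rule $\ell\to\ell'$. Take the start $(\varnothing,\alpha_e\#)$ and the endings $(\#\beta_X,\varnothing)$, where $\varnothing$ is the empty word. Cut a word $x$ at its $\#$ tiles into pieces $x_1,\dots,x_k$. The equation $u_x\#\beta_X=\alpha_e\#v_x$ then reads
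\[
u_{x_1}=\alpha_e,\qquad u_{x_{j+1}}=v_{x_j}\quad(j<k),\qquad v_{x_k}=\beta_X .
\]
Each $u_{x_j}$ rewrites to $v_{x_j}$, and every derivation can be written in this form. So the ending $X$ is solvable exactly when $H_X(e)$ holds. Finally, code the letters by distinct blocks of equal length over $\{1,2\}$. The tiles do not depend on $T$.

Let $D$ be the device of Proposition~\ref{prop:device}. Since $H_0(e)$ and $H_1(e)$ exclude each other,
\begin{equation}\label{eq:equiv}
\Coll_X(D)\iff H_X(e),\qquad \Never(D)\iff\neg H_0(e)\wedge\neg H_1(e).
\end{equation}
These equivalences are provable in $\PA$. The device is a fixed list of rational matrices, so its normalization and its residues are checked by a finite calculation. Lemma~\ref{lem:complete} is needed only to find this list. Lemmas~\ref{lem:sure} and~\ref{lem:zero} and the rest of the argument use only rational arithmetic and induction on finite words. This proves (a).

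For $D'$, replace the ending $0$ by $(\alpha_e\#,\varnothing)$, which the empty word solves. Then $\PA$ proves that $P=1$, that every result is $\ket0$ or $\ket1$, and that $\Coll_0(D')$ is equivalent to $\neg H_1(e)$. The latter sentence is true. Both it and its negation are consistent with $T$, which proves (b).
\end{proof}

The same construction gives unsolvable problems with few outcomes, and three levels are necessary.

\begin{theorem}\label{th:qutrit}
\begin{enumerate}
\item[(a)] No algorithm decides whether $P=0$ or $P=1$ for a rational qutrit device with $7$ outcomes, even when one of the two is promised.
\item[(b)] No algorithm decides whether the result is always $\ket0$ for a rational qutrit device with $8$ outcomes, even when $P=1$ is promised.
\item[(c)] For a qubit device, $P$, the possible results and their weights can be computed exactly.
\end{enumerate}
\end{theorem}

\begin{proof}
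For (a), apply Proposition~\ref{prop:device} to Post systems with four tiles, an empty start and one ending. For (b), give this ending the label $1$ and add the empty pair as ending $0$.

For (c), a collapse record of a qubit consists of invertible outcomes followed by one outcome $j$ of rank one. Its result is $\operatorname{im}K_j$. Let $\Phi(\rho)$ be the sum of $K_i\rho K_i^\dagger$ over the invertible $K_i$. The total weight of the collapse records ending in $j$ is
\[
\sum_{n\ge0}\tr\bigl(K_j\Phi^n(I/2)K_j^\dagger\bigr)=\lim_{z\uparrow1}\tr\bigl(K_j\,(1-z\Phi)^{-1}(I/2)\,K_j^\dagger\bigr).
\]
The right side is the limit of an explicit rational function with algebraic coefficients, so it can be computed exactly.
\end{proof}

The devices above perform generalized measurements. Call a device \emph{projective} if its operators are $c_jU_jQ_{j,b}$, where $c_j\neq0$, $U_j$ is unitary, and for each $j$ the $Q_{j,b}$ are nonzero orthogonal projectors with sum $I$. At each step such a device chooses a setting $j$ with probability $|c_j|^2$, performs a projective measurement, which may be trivial, and applies a gate.

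\begin{theorem}\label{th:projective}
For projective devices on two qubits, with $6$ outcomes and entries in $\Q(e^{i\pi/4})$, no algorithm decides whether $P=0$ or $P=1$, even when one of the two is promised. For projective devices with $d\le3$ it is decidable whether $P=0$.
\end{theorem}

\begin{proof}
In dimension $2$ or $3$, every nontrivial projective measurement has a projector of rank one. So $P>0$ exactly when some Kraus operator is singular.

For two qubits, let $\zeta=e^{i\pi/4}$ and
\[
\mathsf a=\tfrac15\begin{pmatrix}3+4i&0\\0&3-4i\end{pmatrix},\qquad
\mathsf b=\tfrac15\begin{pmatrix}3&4\\-4&3\end{pmatrix},\qquad \tau=\diag(1,\zeta).
\]
The images of $\mathsf a$ and $\mathsf b$ in $SO(3)$ are rotations about perpendicular axes, through an angle with cosine $-7/25$. Such rotations generate a free group whenever the cosine is rational and not in $\{0,\pm\frac12,\pm1\}$ \cite{swier}. So $\mathsf a$ and $\mathsf b$ freely generate a group that does not contain $-I$. The morphism given by $h(1)=\mathsf b$ and $h(2)=\mathsf{ab}$ is injective on words. For nonempty $u$, the matrix $h(u)$ is not a power of $\mathsf a$. It therefore does not commute with $\mathsf a$ and is not diagonal.

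Take a Post system with four tiles of nonempty words and an empty ending. Put
\begin{align*}
U_i&=\ket0\bra0\otimes h(u_i)^{-1}+\ket1\bra1\otimes h(v_i)^{-1},\\
V&=\ket0\bra0\otimes h(s)^{-1}+\ket1\bra1\otimes h(s')^{-1}\tau .
\end{align*}
Let $Q_\pm=\ket\pm\bra\pm\otimes I$, where $\ket\pm=(\ket0\pm\ket1)/\sqrt2$. The Kraus operators are $\frac25U_1,\dots,\frac25U_4$ and $\frac35VQ_\pm$.

Suppose two consecutive measurements give the signs $\eta$ and $\eta'$, with the gate word $x$ between them. With $\kappa=\eta\eta'$, the second qubit is acted on by
\[
F=\bra{\eta'}U_xV\ket\eta=\tfrac12h(su_x)^{-1}(I+\kappa g\tau),\qquad g=h(su_x)h(s'v_x)^{-1}\in SU(2).
\]
If $\gamma\in\Q(i)$ is the upper left entry of $g$, then
\[
\det(I+\kappa g\tau)=(1+\kappa\gamma)+\zeta(1+\kappa\bar\gamma).
\]
Since $\zeta\notin\Q(i)$, this vanishes exactly when $\gamma=-\kappa$, that is, when $g=-\kappa I$. This happens exactly when $\kappa=-1$ and $su_x=s'v_x$.

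A record without measurements has rank $4$. Any other record has the rank of the product of its $2\times2$ matrices $F$, which is $2$ for the empty product. So if the Post system has no solution, $P=0$.

Suppose $x$ is a solution. For $\kappa=-1$ the matrix $F$ has rank one and kernel $\ket0$. The two records $(\eta,x,-\eta)$ are therefore collapsed, and their common kernel is $\mathbb C^2\otimes\ket0$. The gate $U_1$ maps no nonzero vector of this subspace into it, because $h(u_1)$ and $h(v_1)$ are nondiagonal unitaries. So these two records, together with the two obtained by prefixing $U_1$, have no common nonzero kernel vector. Lemma~\ref{lem:sure} gives $P=1$.
\end{proof}

Finally we return to the problem of \cite{EMG}.

\begin{theorem}\label{th:forbidden}
The existence of a forbidden record is undecidable for rational qutrit devices with $7$ outcomes, and for rational qubit devices with at most $5811$ outcomes.
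\end{theorem}

\begin{proof}
For the qutrit, take a Post system with four tiles, an empty start and one ending $(t,t')$. Apply Lemma~\ref{lem:complete} to $\Gamma_1,\dots,\Gamma_4$ and $\Gamma(t,t')\ket1\bra2$, now with
\[
\bar B_\pm=2\ket0\bra0+2\ket2(\bra2\pm\bra1),\qquad \bar B_+^{\mathsf T}\bar B_++\bar B_-^{\mathsf T}\bar B_-=8I\equiv I .
\]
Since $\bra1\bar B_\pm=0$, a product $B$ of $n\ge1$ of these matrices has $\bra2B\ket1=\pm2^n\not\equiv0$. By Lemma~\ref{lem:zero} and \eqref{eq:gamma}, a forbidden record exists exactly when the Post system is solvable.

For the qubit, let $A_1,\dots,A_r$ be rational $2\times2$ matrices. Mortality is immediate to decide if one of them is zero or if all are invertible. Otherwise, start from the row spaces of the $A_i$ of rank one, and multiply them repeatedly on the right by the $A_i$. After finitely many steps one of three things happens.

If a zero row appears, the family is mortal. If the process closes on at most two lines, without a zero row, the family is not mortal. To see this, follow the row space of any product from its leftmost singular factor. In the remaining case we find three products $R_j=k_jf_j$ of rank one whose rows $f_j$ are pairwise nonproportional.

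The group $GL_2(\Q)$ acts transitively on triples of distinct rational lines. After conjugating the whole family we may therefore assume that $f_1=(1,0)$, $f_2=(1,2)$ and $f_3=(1,-2)$. The matrices $f_j^{\mathsf T}f_j$ form a basis of the symmetric matrices, and
\[
I=\tfrac34f_1^{\mathsf T}f_1+\tfrac18f_2^{\mathsf T}f_2+\tfrac18f_3^{\mathsf T}f_3 .
\]
Also $R_j^{\mathsf T}R_j=|k_j|^2f_j^{\mathsf T}f_j$. Hence, for a small rational $\epsilon\ne0$,
\[
I-\epsilon^2\sum_iA_i^{\mathsf T}A_i=\sum_{j=1}^3\lambda_jR_j^{\mathsf T}R_j
\]
with positive rationals $\lambda_j$. Write each $\lambda_j$ as a sum of at most four nonzero rational squares $c_{jl}^2$. The matrices $\epsilon A_i$ and $c_{jl}R_j$ form a device with at most $r+12$ outcomes. Each of them is a nonzero multiple of a product of the $A_i$, and every $A_i$ occurs. So the device has a forbidden record exactly when the family is mortal. Theorem C completes the proof.
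\end{proof}

\section{Conclusions}

The proposal of \cite{TL} holds in a precise form. For every consistent effective theory containing arithmetic, there are qutrit devices for which it cannot decide whether collapse occurs, or whether its result is certain. A qubit is too small for either question to be algorithmically unsolvable, although it is large enough for the question of forbidden records.

Passing to the multiverse does not remove this incompleteness. The states \eqref{eq:universe} form a computable sequence, so $\PA$ already describes every branch. Any consistent effective set of further axioms about the branches gives another theory to which Theorem~\ref{th:godel} applies. The sentences it leaves open again concern the collapse of a qutrit.

The results have definite limits. They concern exact collapse and exactly specified devices, and an arbitrarily small perturbation can make all Kraus operators invertible. When $P=1$, the Born weights of $\ket0$ and $\ket1$ can be computed to any precision, so what Theorem~\ref{th:godel}(b) leaves undecided is whether one of them is exactly zero. The theorems do not identify an individual random outcome with a G\"odel sentence, and they hold in any interpretation that accepts the usual measurement rules. We have determined the least dimensions, but the least numbers of outcomes remain open.

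\end{document}
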